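\documentclass[11pt,twoside]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}{\Large\bf
Averaged tomographic information and optimal improved\\[3pt]
subadditivity condition for two qubits and arbitrary qudits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The relative entropy of two qudit tomograms, averaged over the unitary group, is proved to be at most one third of the quantum relative entropy. This factor is optimal in every dimension. A stronger subadditivity condition is derived from it, and the exact range of its coefficients is found. The quantum information of any two qudits is shown to be at least five times their averaged tomographic information, and the best possible factor is shown to be below $6.91$. For an arbitrary number of qudits the best factor is exactly three. The inequalities are written explicitly for one qudit with $j=3/2$.
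\end{abstract}

\section{Introduction}
A qudit with $d$ levels can be specified either by its density matrix $\rho$ or by a family of probability distributions called the tomogram \cite{Dodonov,JETP},
\begin{equation}\label{tom}
w_\rho(m,u)=\langle m|u\rho u^\dagger|m\rangle .
\end{equation}
Here $m$ takes $d$ values, and the unitary matrix $u$ fixes the measurement basis. The first description leads to the von Neumann entropy $S(\rho)=-\Tr\rho\ln\rho$ and to the relative entropy $D(\rho\|\sigma)=\Tr\rho(\ln\rho-\ln\sigma)$. The second one leads to
\begin{equation}\label{Hu}
H(u)=-\sum_m w_\rho(m,u)\ln w_\rho(m,u),\qquad
D_u(\rho\|\sigma)=\sum_m w_\rho(m,u)\ln\frac{w_\rho(m,u)}{w_\sigma(m,u)} .
\end{equation}
Angular brackets around a function of $u$ will denote its average over the normalized Haar measure $du$ of the group $U(d)$. For a qubit this is the average over the direction ${\bf n}$ of the quantization axis.

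Consider a state $\rho=\rho(1,2)$ of two qudits with reduced states $\rho(1)$ and $\rho(2)$, and denote the three von Neumann entropies by $S_{12}$, $S_1$, $S_2$. The tomogram with $u=u_1\otimes u_2$ has marginals $w_1(m_1,u_1)$ and $w_2(m_2,u_2)$ with entropies $H_1$ and $H_2$. The quantum and tomographic informations are
\begin{equation}\label{inf}
I_q=S_1+S_2-S_{12},\qquad I(u_1,u_2)=H_1(u_1)+H_2(u_2)-H(u_1\otimes u_2),
\end{equation}
and we put
\begin{equation}
I_t=\max_{u_1,u_2}I(u_1,u_2),\qquad \av I=\int I(u_1,u_2)\,du_1\,du_2 .
\end{equation}
The outcome $m_1$ leaves the second qudit in the state
$\rho(2|m_1)=\langle m_1|u_1\rho u_1^\dagger|m_1\rangle/w_1(m_1,u_1)$. The corresponding conditional entropy and Holevo information \cite{Holevo} are
\begin{equation}\label{chi}
S_{2|1}(u_1)=\sum_{m_1}w_1(m_1,u_1)\,S\big(\rho(2|m_1)\big),\qquad \chi_2(u_1)=S_2-S_{2|1}(u_1).
\end{equation}
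The quantities $S_{1|2}(u_2)$ and $\chi_1(u_2)$ are defined by exchanging the subsystems.

Starting from the results of Lieb and Seiringer \cite{LS}, Chernega and Man'ko \cite{CM} obtained the information inequalities and the improved subadditivity condition
\begin{equation}\label{old}
I_q\geq I_t\geq\av I,\qquad S_{12}\leq S_1+S_{2|1}(u_1),
\end{equation}
with the average taken over spin directions, and applied such relations to one qudit with $j=3/2$. The difference $\Delta I=I_q-I_t$ was examined for Werner states in \cite{MM}. Schneeloch, Broadbent and Howell \cite{SBH} conjectured that $I_q$ bounds the sum of two tomographic informations taken in mutually unbiased bases. Wang, Wang and Chen \cite{WWC} recently proved this for two qubits, and averaging their inequality gives $I_q\geq2\av I$. The conjecture is false for all other pairs of dimensions, except possibly $2\times3$ \cite{WWC2,QZ}. For general qudits we know of no earlier bound $I_q\geq c\av I$ with a factor $c>1$ that is independent of the dimensions.

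Averages over all bases of one qudit were studied by Jozsa, Robb and Wootters \cite{JRW}, who expressed the mean extracted information through the subentropy. For families of pure states, a random basis is known to retain one half of the quantum Fisher information \cite{Hayashi,LuSha}.

Our purpose is to find how far the inequalities (\ref{old}) can be strengthened. The basic result is that \emph{any two states of a qudit of any dimension $d\geq2$ satisfy}
\begin{equation}\label{third}
\int D_u(\rho\|\sigma)\,du\leq\frac13\,D(\rho\|\sigma),
\end{equation}
\emph{and the factor $1/3$ is optimal for each $d$.} From it we deduce that \emph{any state of two qudits satisfies, for every $u_1$,}
\begin{equation}\label{sub}
S_{12}\leq\av{S_{1|2}}+\frac13S_2+\frac23S_{2|1}(u_1),
\end{equation}
\begin{equation}\label{main}
I_q\geq\frac23I_t+3\av I,\qquad I_q\geq5\av I .
\end{equation}
The coefficients in (\ref{sub}) and in the first inequality (\ref{main}) are optimal in the sense specified below. We do not prove that the factor $5$ is optimal, but we show that the best factor is less than $6.91$.

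In Sec.~2 we explain, on two qubits, how (\ref{sub}) and (\ref{main}) follow from (\ref{third}), and we give the extremal examples. Section~3 treats the qudit with $j=3/2$. Inequality (\ref{third}) is proved in Sec.~4. Composite systems of arbitrary qudits are the subject of Sec.~5. In Sec.~6 we sharpen the results for two classes of states, and Sec.~7 contains the conclusions.

\section{Two-qubit information inequalities}
We begin with a known form of strong subadditivity. Let $\Pi_1$ and $\Pi_2$ be the maps that erase the off-diagonal elements in the bases $u_1^\dagger|m_1\rangle$ and $u_2^\dagger|m_2\rangle$ of the first and second subsystems. These maps commute, and $D(\tau\|\Pi_1\tau)=S(\Pi_1\tau)-S(\tau)$ for any state $\tau$. Relative entropy does not increase under completely positive trace-preserving maps \cite{Lindblad}. Applying $\Pi_2$ to the pair $\rho$, $\Pi_1\rho$, we get
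\[
S(\Pi_1\rho)-S(\rho)\geq S(\Pi_1\Pi_2\rho)-S(\Pi_2\rho).
\]
Here $S(\Pi_1\rho)=H_1+S_{2|1}$, $S(\Pi_2\rho)=H_2+S_{1|2}$ and $S(\Pi_1\Pi_2\rho)=H(u_1\otimes u_2)$. Therefore
\begin{equation}\label{cross}
I_q\geq\chi_1(u_2)+\chi_2(u_1)-I(u_1,u_2).
\end{equation}
This relation appears in \cite{WWC} and is close to those of \cite{LS}. We also take from \cite{WWC} the idea of controlling its negative term by an inequality for ensembles of one subsystem. In that work the ensemble inequality concerns two Pauli measurements. In our case it is (\ref{third}).

For fixed $u_1$ one has
\[
\chi_2(u_1)=\sum_{m_1}w_1\,D\big(\rho(2|m_1)\|\rho(2)\big),\qquad
I(u_1,u_2)=\sum_{m_1}w_1\,D_{u_2}\big(\rho(2|m_1)\|\rho(2)\big).
\]
We apply (\ref{third}) to each term, and then do the same with the subsystems exchanged. This gives
\begin{equation}\label{ens}
\int I(u_1,u_2)\,du_2\leq\frac13\chi_2(u_1),\qquad \av{\chi_2}\geq3\av I,\qquad\av{\chi_1}\geq3\av I .
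\end{equation}
Integration of (\ref{cross}) over $u_2$ now yields
\begin{equation}\label{key}
I_q\geq\frac23\chi_2(u_1)+\av{\chi_1},
\end{equation}
which is (\ref{sub}) written in terms of informations. The Holevo bound $\chi_2(u_1)\geq I(u_1,u_2)$, together with (\ref{ens}), turns (\ref{key}) into the first inequality (\ref{main}). Integration of (\ref{key}) over $u_1$ gives the second one,
\[
I_q\geq\frac23\av{\chi_2}+\av{\chi_1}\geq2\av I+3\av I .
\]

Let ${\cal D}=I_q-\max_{u_1}\chi_2(u_1)$ be the quantum discord for projective measurements on the first subsystem \cite{OZ}. Taking the maximum over $u_1$ in (\ref{key}), we obtain a lower bound for the quantity $\Delta I$ of \cite{CM},
\begin{equation}\label{disc}
\Delta I\geq{\cal D}\geq\frac12\big(9\av I-I_q\big).
\end{equation}
In particular, $I_q\geq9\av I$ for all states with zero discord.

The subadditivity condition (\ref{old}) reads $I_q\geq\chi_2(u_1)$, so it belongs to the same family as (\ref{key}). This family can be described completely. \emph{For $\alpha,\beta\geq0$, the inequality}
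\begin{equation}\label{family}
I_q\geq\alpha\,\chi_2(u_1)+\beta\av{\chi_1}
\end{equation}
\emph{holds for all states and all $u_1$ if and only if}
\begin{equation}\label{region}
\beta\leq1,\qquad\alpha+\frac\beta3\leq1 .
\end{equation}
To prove sufficiency, add (\ref{key}) with weight $\beta$ to $I_q\geq\chi_2(u_1)$ with weight $1-\beta$. Necessity follows from the first two examples below. We shall use the functions
\begin{align}
f(v)&=\frac{(1+v)\ln(1+v)+(1-v)\ln(1-v)}2=\sum_{k\geq1}\frac{v^{2k}}{2k(2k-1)},\label{f}\\
g(v)&=\int_0^1f(vc)\,dc=\frac{(1+v)^2\ln(1+v)-(1-v)^2\ln(1-v)}{4v}-\frac12 .\label{g}
\end{align}

The first example is $\rho=\frac14(1+v\,\sigma_z\otimes\sigma_z)$. Its tomographic information is $f(v\,n_{1z}n_{2z})$, where $n_{1z}$ and $n_{2z}$ are uniformly distributed on $[-1,1]$. For $u_1=1$ we find, up to terms of order $v^4$,
\begin{equation}\label{ex1}
I_q=I_t=\chi_2(u_1)=f(v)\simeq\frac{v^2}2,\qquad\av{\chi_1}=g(v)\simeq\frac{v^2}6,\qquad\av I\simeq\frac{v^2}{18}.
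\end{equation}
The limit $v\to0$ forces $\alpha+\beta/3\leq1$. It also shows that neither coefficient in the first inequality (\ref{main}) can be increased while the other is kept fixed, and that the factor $9$ for states with zero discord is optimal.

In the second example we label the qubit levels by $0,1$ and take
\begin{equation}\label{ex2}
\rho=|\phi\rangle\langle\phi|+\delta\,|01\rangle\langle01|,\qquad
|\phi\rangle=\sqrt{1-\delta-\epsilon}\,|00\rangle+\sqrt\epsilon\,|11\rangle,
\end{equation}
with $0<\delta<1/4$ and $0<\epsilon<\delta/4$. Put $h(x)=-x\ln x-(1-x)\ln(1-x)$. For fixed $\delta$ and $\epsilon\to0$,
\[
S_1=h(\epsilon),\qquad I_q=h(\epsilon)+h(\delta+\epsilon)-h(\delta)=\epsilon\ln(1/\epsilon)+O(\epsilon).
\]
Let $y$ be a vector of the random basis of the second qubit. The number $t=|\langle0|y\rangle|^2$ is uniformly distributed on $[0,1]$. The matrix $\langle y|\rho|y\rangle$ of the first qubit has determinant $\epsilon\delta(1-t)^2$ and trace
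\[
p(t)=\delta+\epsilon+(1-2\delta-2\epsilon)t\geq\delta+t/4 .
\]
The smaller eigenvalue of a qubit state is at most twice its determinant. For the normalized matrix it is therefore at most $\epsilon\kappa$, where $\kappa=2\delta/p^2$ and $\epsilon\kappa\leq1/2$. Since
\[
h(\epsilon\kappa)\leq\epsilon\kappa\ln(1/\epsilon)+\epsilon\kappa(1-\ln\kappa)\leq\epsilon\kappa\ln(1/\epsilon)+\epsilon
\]
and $2\int_0^1p\,dt=1$, we obtain
\[
\av{S_{1|2}}\leq2\int_0^1p\,h(\epsilon\kappa)\,dt\leq16\,\delta\ln\Big(1+\frac1{4\delta}\Big)\,\epsilon\ln\frac1\epsilon+\epsilon .
\]
Hence $\liminf_{\epsilon\to0}\av{\chi_1}/I_q\geq1-16\,\delta\ln\big(1+1/(4\delta)\big)$. The limit $\delta\to0$ forces $\beta\leq1$, which completes the proof of (\ref{region}).

The third example is the Werner state $\rho=\frac14\big(1-v\sum_{a=x,y,z}\sigma_a\otimes\sigma_a\big)$. Its tomographic information is $f(v\,{\bf n}_1\cdot{\bf n}_2)$, so that
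\begin{equation}\label{ex3}
\av I=g(v),\qquad I_q=\frac{1+3v}4\ln(1+3v)+\frac{3(1-v)}4\ln(1-v).
\end{equation}
At $v=7/8$ these formulas give $\av I\approx0.140698$ and $I_q\approx0.972170$. Thus the largest factor $c_*$ such that $I_q\geq c_*\av I$ for all states satisfies
\begin{equation}\label{cstar}
5\leq c_*<6.91 .
\end{equation}

\section{The case of one qudit with $j=3/2$}
The relations of Sec.~2 are properties of nonnegative $4\times4$ matrices with unit trace. Following \cite{CM}, we can therefore apply them to a system without subsystems. We order the spin projections as $3/2,\,1/2,\,-1/2,\,-3/2$ and divide the density matrix into $2\times2$ blocks $a,b,b^\dagger,c$. With $P_{\bf n}=\frac12(1+{\bf n}\cdot\boldsymbol\sigma)$, we write
\begin{equation}
\rho=\begin{pmatrix}a&b\\b^\dagger&c\end{pmatrix},\qquad
\rho_1=\begin{pmatrix}\Tr a&\Tr b\\\Tr b^\dagger&\Tr c\end{pmatrix},\qquad
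r({\bf n})=\begin{pmatrix}\Tr aP_{\bf n}&\Tr bP_{\bf n}\\\Tr b^\dagger P_{\bf n}&\Tr cP_{\bf n}\end{pmatrix}.
\end{equation}
For a nonnegative matrix $x$, put ${\cal S}(x)=-\Tr x\ln(x/\Tr x)$, with ${\cal S}(0)=0$. Inequality (\ref{sub}) with $u_1=1$ becomes
\begin{equation}\label{sub32}
S(\rho)\leq\frac1{2\pi}\int{\cal S}\big(r({\bf n})\big)\,d{\bf n}+\frac13S(a+c)+\frac23\big[{\cal S}(a)+{\cal S}(c)\big],
\end{equation}
where $d{\bf n}$ is the area element of the unit sphere.

Next, let $q=\Tr\big[P_{{\bf n}_1}r({\bf n}_2)\big]$, $q_1=\Tr\big[P_{{\bf n}_1}\rho_1\big]$ and $q_2=\Tr r({\bf n}_2)$. The inequality $I_q\geq5\av I$ takes the form
\begin{equation}\label{inf32}
S(\rho_1)+S(a+c)-S(\rho)\geq\frac5{4\pi^2}\iint q\ln\frac q{q_1q_2}\,d{\bf n}_1\,d{\bf n}_2 .
\end{equation}
Both (\ref{sub32}) and (\ref{inf32}) remain true after any permutation of the four spin projections, or any other unitary change of basis. They therefore also apply to the density matrix of the system $j=1\oplus j=0$.

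\section{Relative entropy of qudit tomograms}
We now prove (\ref{third}). Let $z\in\mathbb C^d$ have independent standard complex Gaussian components, and let $\E$ denote the mean over $z$. The variables $\xi_i=|z_i|^2$ are then exponential with mean $1$, and the phases of the $z_i$ are uniform and independent of them. The direction of $z$ is uniformly distributed and independent of $|z|$, and $\E|z|^2=d$. Each vector $u^\dagger|m\rangle$ is also uniformly distributed on the unit sphere. Consequently, for any continuous function with $F(cz)=|c|^2F(z)$,
\begin{equation}\label{gauss}
\int\sum_mF\big(u^\dagger|m\rangle\big)\,du=\E F(z).
\end{equation}
With the notation $Q_X=\langle z|X|z\rangle$ this gives
\begin{equation}\label{DQ}
\int D_u(\rho\|\sigma)\,du=\E\Big[Q_\rho\ln\frac{Q_\rho}{Q_\sigma}\Big].
\end{equation}
The right-hand side does not change when unoccupied levels are added or removed. If the support of $\rho$ is not contained in that of $\sigma$, then $D(\rho\|\sigma)=\infty$ and there is nothing to prove. Otherwise we restrict both matrices to the support of $\sigma$. By continuity in $\rho$, we may then assume that both are positive definite.

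As in the general theory of contraction coefficients \cite{LR}, we compare second derivatives. Put $X=\rho-\sigma$ and $\tau=\sigma+sX$ for $0\leq s\leq1$. The functions $D(\tau\|\sigma)$ and $\int D_u(\tau\|\sigma)\,du$ vanish at $s=0$, together with their first derivatives in $s$. Fix $s$ and use a basis in which $\tau={\rm diag}(\lambda_1,\ldots,\lambda_d)$. The two second derivatives are, respectively,
\begin{equation}\label{GJ}
G=\sum_i\frac{X_{ii}^2}{\lambda_i}+\sum_{i\neq k}|X_{ik}|^2\Lambda_{ik},\qquad J=\E\,\frac{Q_X^2}R,
\end{equation}
where
\[
\Lambda_{ik}=\int_0^1\frac{dt}{t\lambda_i+(1-t)\lambda_k},\qquad R=Q_\tau=\sum_l\lambda_l\xi_l .
\]
By Taylor's formula, the two relative entropies at $s=1$ equal $\int_0^1(1-s)G\,ds$ and $\int_0^1(1-s)J\,ds$. It is therefore enough to show that $J\leq G/3$.

Averaging over the phases of the $z_i$ separates the diagonal and off-diagonal parts of $X$,
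\begin{equation}\label{J}
J=\E\,\frac{\big(\sum_iX_{ii}\xi_i\big)^2}R+\sum_{i\neq k}|X_{ik}|^2K_{ik},\qquad K_{ik}=\E\,\frac{\xi_i\xi_k}R .
\end{equation}
Both parts are controlled by the following two-sided estimate. \emph{For $i\neq k$,}
\begin{equation}\label{K}
\frac23\leq K_{ik}\leq\frac13\Lambda_{ik}.
\end{equation}
To prove it, write $\xi_i=\eta t$ and $\xi_k=\eta(1-t)$. The variable $t$ is uniform on $[0,1]$, and $\eta$ has density $\eta e^{-\eta}$ and mean $2$. They are independent of each other and of the remaining $\xi_l$.

For the upper bound, we keep only the terms $l=i,k$ in $R$. This gives
\[
K_{ik}\leq2\int_0^1t(1-t)\,\gamma(t)\,dt,\qquad\gamma(t)=\frac1{t\lambda_i+(1-t)\lambda_k}.
\]
The function $\gamma$ is convex, so $\gamma(t)+\gamma(1-t)$ does not increase on $[0,1/2]$, whereas $t(1-t)$ increases there. Chebyshev's integral inequality then yields
\[
\int_0^1t(1-t)\,\gamma(t)\,dt\leq\int_0^1t(1-t)\,dt\int_0^1\gamma(t)\,dt=\frac16\Lambda_{ik}.
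\]
For the lower bound, note that $\E[\eta t(1-t)]=1/3$ and
\[
\E\big[t(1-t)R\big]=2\cdot\frac1{12}(\lambda_i+\lambda_k)+\frac16\sum_{l\neq i,k}\lambda_l=\frac16 .
\]
By the Cauchy--Schwarz inequality,
\[
\frac19=\big(\E[\eta t(1-t)]\big)^2\leq\E\,\frac{\eta^2t(1-t)}R\cdot\E\big[t(1-t)R\big]=\frac16K_{ik}.
\]
This proves (\ref{K}).

The upper bound in (\ref{K}) shows that the off-diagonal part of $J$ is at most one third of the off-diagonal part of $G$. For the diagonal part, put $X_{ii}=\lambda_ix_i$, so that $\sum_i\lambda_ix_i=\Tr X=0$. Lagrange's identity gives
\begin{gather*}
\Big(\sum_i\lambda_i\xi_ix_i\Big)^2=R\sum_i\lambda_i\xi_ix_i^2-\sum_{i<k}\lambda_i\lambda_k\xi_i\xi_k(x_i-x_k)^2,\\
\sum_{i<k}\lambda_i\lambda_k(x_i-x_k)^2=\sum_i\lambda_ix_i^2 .
\end{gather*}
We divide the first relation by $R$, take the mean and use $K_{ik}\geq2/3$. The result is
\begin{equation}
\E\,\frac{\big(\sum_iX_{ii}\xi_i\big)^2}R=\sum_i\lambda_ix_i^2-\sum_{i<k}\lambda_i\lambda_kK_{ik}(x_i-x_k)^2\leq\frac13\sum_i\frac{X_{ii}^2}{\lambda_i}.
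\end{equation}
Thus $J\leq G/3$, and (\ref{third}) is proved.

To see that the factor is optimal for each $d$, take $\sigma={\rm diag}(\frac12,\frac12,0,\ldots,0)$ and $\rho={\rm diag}(\frac{1+v}2,\frac{1-v}2,0,\ldots,0)$. By (\ref{DQ}), the averaged tomographic relative entropy is the same as for a qubit and equals $g(v)$. The quantum relative entropy equals $f(v)$, and $g(v)/f(v)\to1/3$ as $v\to0$.

Applying (\ref{third}) to the members of an ensemble and to their mean state, we find that \emph{$S(\rho)-3\av H$ is a concave function of $\rho$}. The mean tomographic entropy $\av H$ differs from the subentropy by a constant \cite{JRW}. Hence the Jozsa--Robb--Wootters lower bound for the accessible information never exceeds one third of the Holevo upper bound.

\section{Composite systems of qudits}
The derivation of (\ref{cross})--(\ref{disc}) made no use of the dimensions of the subsystems. Since (\ref{third}) holds for all $d$, the inequalities (\ref{sub}), (\ref{main}) and (\ref{disc}) hold for two arbitrary qudits. The three examples of Sec.~2 can be placed on two levels of each qudit. By (\ref{gauss}), this changes neither $\av I$ nor $\av{\chi_1}$. So the exact range (\ref{region}) and the bounds (\ref{cstar}) are valid for every pair of dimensions $d_1,d_2\geq2$.

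For $N$ qudits, the quantum and tomographic informations are
\begin{equation}
I_q^{(N)}=\sum_{k=1}^NS_k-S_{1\ldots N},\qquad I^{(N)}=\sum_{k=1}^NH_k(u_k)-H(u_1\otimes\cdots\otimes u_N).
\end{equation}
\emph{For any number of qudits of any dimensions,}
\begin{equation}\label{multi}
I_q^{(N)}\geq3\av{I^{(N)}},
\end{equation}
\emph{and no larger factor is valid for all $N$, even for separable states of qubits.}

Indeed, $I^{(N)}$ is the sum over $k=2,\ldots,N$ of the Shannon mutual informations between $m_k$ and $(m_1,\ldots,m_{k-1})$. Regard the first $k-1$ qudits as one subsystem, measured with the matrix $u_1\otimes\cdots\otimes u_{k-1}$. By the first inequality (\ref{ens}), the average of the $k$th term over $u_k$ is at most one third of the corresponding Holevo information. By (\ref{old}), the latter is at most $S_{1\ldots k-1}+S_k-S_{1\ldots k}$. Summation over $k$ gives (\ref{multi}).

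To prove optimality, consider the state
\[
\rho=\frac12\big(\tau_+^{\otimes N}+\tau_-^{\otimes N}\big),\qquad\tau_\pm=\frac12(1\pm v\sigma_z).
\]
Each qubit is maximally mixed, and concavity of the entropy gives $I_q^{(N)}\leq Nf(v)$. The entropy of an equal mixture of two distributions exceeds the mean of their entropies by at most $\ln2$, so $\av{I^{(N)}}\geq Ng(v)-\ln2$. Letting first $N\to\infty$ and then $v\to0$, we see that the factor cannot exceed $3$.

For large spins it is essential to average over the whole unitary group. Suppose that $u_1$ and $u_2$ are restricted to the spin-$j$ representation of $SU(2)$. Take the equal mixture of the product states with $m_1=m_2=j$ and $m_1=m_2=-j$, for which $I_q=\ln2$. In these two states, the variable $j+m$ measured along ${\bf n}$ is binomial with $2j$ trials and success probability $(1\pm n_z)/2$. If $n_z\neq0$, the sign of $m$ identifies the state with probability tending to $1$ as $j\to\infty$. By dominated convergence, the information averaged over the two spheres tends to $\ln2$. For the $SU(2)$ average, therefore, no factor greater than $1$ is valid for all $j$.

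\section{Subadditivity condition with two conditional entropies}
For two classes of states the factor $5$ can be raised to $6$. Suppose first that $\rho(1)$ is maximally mixed. The uncertainty relation with quantum memory \cite{Berta} states that, for mutually unbiased bases $u_1$ and $u_1'$,
\[
H_1(u_1)-\chi_2(u_1)+H_1(u_1')-\chi_2(u_1')\geq\ln d_1+S_{12}-S_2 .
\]
In the present case it reduces to $\chi_2(u_1)+\chi_2(u_1')\leq I_q$. We take for $u_1'$ the product of the Fourier matrix and $u_1$, and average over $u_1$. Together with (\ref{ens}), this gives $I_q\geq2\av{\chi_2}\geq6\av I$.

For the second class, both entropies in the subadditivity condition can be replaced by conditional ones. \emph{If a state of two arbitrary qudits has rank at most two, then}
\begin{equation}\label{double}
S_{12}\leq\av{S_{1|2}}+\av{S_{2|1}},\qquad\mbox{and hence}\qquad I_q\geq\av{\chi_1}+\av{\chi_2}\geq6\av I .
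\end{equation}
The first relation is an equality for pure states. Its counterpart with measurements optimized for the given state is the polygamy inequality of Buscemi, Gour and Kim \cite{BGK}. We use the concurrence \cite{Wootters} in the way it is used for qubits in \cite{GBS,BGK}. The additional step is an estimate of its mean value in a random basis.

Purify $\rho$ by a qubit labelled $3$, and let $T_{ikl}$ be the amplitudes of the pure state. The indices $i$ and $k$ refer to the first and second qudits, and $l=0,1$. Lagrange's identity gives
\[
\det\rho(3)=\frac12\|\Omega\|^2,\qquad\Omega_{ii'kk'}=T_{ik0}T_{i'k'1}-T_{ik1}T_{i'k'0},
\]
where $\|\cdot\|^2$ is the sum of the squared moduli of all entries. The tensor $\Omega$ changes sign under the simultaneous exchanges $i\leftrightarrow i'$ and $k\leftrightarrow k'$. It is therefore the orthogonal sum of its part $\Omega^+$, symmetric in $i,i'$, and its part $\Omega^-$, symmetric in $k,k'$.

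A qubit state with determinant $C^2/4$ has entropy ${\cal E}(C)=\ln2-f(\sqrt{1-C^2})$. At $C=1/\cosh x$ one has ${\cal E}'(C)=x/\sinh x$, so ${\cal E}$ is increasing and convex. The series (\ref{f}) shows that ${\cal E}(\sqrt s)$ is concave in $s$. Since it vanishes at $s=0$, it is also subadditive in $s$. As $S_{12}=S(\rho(3))$, we obtain
\begin{equation}\label{split}
S_{12}={\cal E}\big(\sqrt2\,\|\Omega\|\big)\leq{\cal E}\big(\sqrt2\,\|\Omega^+\|\big)+{\cal E}\big(\sqrt2\,\|\Omega^-\|\big).
\end{equation}

We next show that, for any complex symmetric matrix $M$ and the Gaussian vector $z$ of Sec.~4,
\begin{equation}\label{quad}
\E\,|z^TMz|\geq\|M\| .
\end{equation}
By the Takagi factorization and the unitary invariance of $z$, we may assume that $M={\rm diag}(\mu_1,\ldots,\mu_d)$ with $\mu_i\geq0$. The distribution of $z^TMz$ is invariant under rotations of the complex plane, so $\E|z^TMz|=\frac\pi2\,\E|{\rm Im}\,z^TMz|$. Moreover, ${\rm Im}\,z_i^2=a_ib_i$ with independent standard real Gaussian variables $a_i,b_i$. Averaging first over the $b_i$ and then using the convexity of the Euclidean norm, we find
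\[
\E\,|z^TMz|=\sqrt{\frac\pi2}\;\E\Big(\sum_i\mu_i^2a_i^2\Big)^{1/2}\geq\sqrt{\frac\pi2}\,\Big(\sum_i\mu_i^2\big(\E|a_i|\big)^2\Big)^{1/2}=\|M\| .
\]

Now project the first qudit on $z$. The remaining vector has amplitudes $\sum_i\bar z_iT_{ikl}$ and squared norm $p(z)=\langle z|\rho(1)|z\rangle$, with $\E p=1$. Its reduced matrices on the systems $2$ and $3$ have the same nonzero eigenvalues. The determinant of the latter matrix is
\[
B(z)=\frac12\sum_{k,k'}\Big|\sum_{i,i'}\bar z_i\bar z_{i'}\Omega^+_{ii'kk'}\Big|^2 .
\]
The convexity of the Euclidean norm and (\ref{quad}), applied for each pair $k,k'$, give $\E\sqrt B\geq\|\Omega^+\|/\sqrt2$. From (\ref{gauss}) and Jensen's inequality with weight $p$, it follows that
\[
\av{S_{2|1}}=\E\Big[p\,{\cal E}\big(2\sqrt B/p\big)\Big]\geq{\cal E}\big(2\,\E\sqrt B\big)\geq{\cal E}\big(\sqrt2\,\|\Omega^+\|\big).
\]
In the same way, $\av{S_{1|2}}\geq{\cal E}(\sqrt2\,\|\Omega^-\|)$. Combined with (\ref{split}), these two bounds prove (\ref{double}).

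\section{Conclusions}
We have shown that a tomogram in a random basis retains on average at most one third of the quantum relative entropy, and that this fraction is optimal for every qudit. This led to the subadditivity condition (\ref{sub}) and to the exact range (\ref{region}) of its coefficients. The information inequality $I_q\geq\av I$ was strengthened to $I_q\geq5\av I$ for two qudits of any dimensions. For two qubits this improves the factor $2$ that follows from \cite{WWC}. The optimal factor was found to be $9$ for states with zero discord, and $3$ for systems with an arbitrary number of qudits. The bipartite inequalities also hold for systems without subsystems, as illustrated for $j=3/2$.

Two questions remain open. The first is the exact value of the factor $c_*$ in (\ref{cstar}). The second is whether (\ref{double}) holds for states of any rank, which would imply $c_*\geq6$.

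\end{document}
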